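\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A Lov\'asz-Type Theorem from Pushouts Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz (1967) proved that homomorphism counts determine a finite relational structure up to isomorphism. Dawar, Jakl and Reggio (2021) extended this to the objects of any locally finite category that has pushouts and a proper factorisation system. We give a short proof of their theorem from one double count and Fermat's little theorem. The proof involves no quotients, no counting of monomorphisms and no inclusion-exclusion. It makes no use of the factorisation system, so this hypothesis can be removed. An example shows that the resulting theorem is strictly more general.
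\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In 1967, Lov\'asz~\cite{Lovasz1967} showed that a finite relational structure $A$ can be recovered, up to isomorphism, from the numbers $|\hom(C,A)|$, where $C$ ranges over finite structures. This statement makes sense in every category with finite hom-sets, and the categories in which it holds are called \emph{combinatorial}~\cite{Pultr1973}. The main theorem of Dawar, Jakl and Reggio~\cite[Theorem~5]{DJR2021} asserts that a category with finite hom-sets is combinatorial whenever it has pushouts and a proper factorisation system $(\E,\M)$. By applying it to coalgebras for game comonads, they gave a uniform treatment of the homomorphism counting theorems of Dvo\v{r}\'ak~\cite{Dvorak2010} and Grohe~\cite{Grohe2020}.

Their proof, like that of Lov\'asz, passes from counts of morphisms to counts of monomorphisms. It characterises the $\M$-morphisms as those that factor through no strict quotient, reduces to finitely many quotients, and counts by inclusion-exclusion over the pushouts of these. Two objects $m$ and $n$ with the same counts are thus seen to embed into each other, and an argument about finite monoids shows that they are isomorphic.

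In the present paper we count something else, namely the morphisms out of $m$ that \emph{factor through $n$}. A double count, read modulo a large prime, shows that there are as many of these into $m$ as into $n$. Every morphism $m\to n$ factors through $n$, and hence so does every morphism $m\to m$. In particular the identity does, which gives the isomorphism. The factorisation system and the lemmas that concern it are not needed at any point.

Section~\ref{s:prelim} fixes notation for pushouts. The proof is in Section~\ref{s:proof}. In Section~\ref{s:factorisations} we compare our hypotheses with those of~\cite{DJR2021}, and in Section~\ref{s:coalgebras} we show that the application to coalgebras becomes shorter too.

\subsection*{Related work}
Categorical forms of Lov\'asz' counting argument go back to Lov\'asz~\cite{Lovasz1972}, Pultr~\cite{Pultr1973} and Isbell~\cite{Isbell1991}. Reggio~\cite{Reggio2021} reproves the theorem of~\cite{DJR2021} using polyadic sets, and shows that pushouts can be traded for well-foundedness of the posets of quotients. Fujino and Matsumoto~\cite{FM2022} give a short inclusion-exclusion proof under different hypotheses: they assume that each object comes with finitely many quotients which detect the morphisms lying outside a chosen class of monomorphisms. The proofs in~\cite{DJR2021,FM2022,Reggio2021} all count monomorphisms by means of quotients, and none of them applies to Example~\ref{ex:no-factorisation} below. To our knowledge, it has not been observed before that pushouts alone suffice.

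Both of our tools are familiar from other settings. That gluing multiplies numbers of extensions is the basis of the graph algebras of Freedman, Lov\'asz and Schrijver~\cite{FLS2007}; see~\cite{LS2009} for a categorical version. Cai and Govorov~\cite{CG2020} combine gluing with Vandermonde interpolation to prove Lov\'asz' theorem for weighted graphs. Closest to our Lemma~\ref{l:count} is an interpolation argument of G\"obel, Goldberg and Roth~\cite[Lemma~22 and Observation~23]{GGR2023}, which recovers the number of answers to a conjunctive query from homomorphism counts of glued graphs. It corresponds to the case of the lemma in which $S$ consists of a single inclusion of graphs. Finally, the use of $(p-1)$-th powers as indicators modulo $p$ is borrowed from the usual proof of the Chevalley--Warning theorem. Our contribution is to apply these ideas to the set of all morphisms $m\to n$ at once, which produces a retraction directly.

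\section{Preliminaries on Pushouts}\label{s:prelim}

Let $\A$ be a category with pushouts, and consider morphisms $f_j\colon a\to b_j$ for $j=1,\dots,t$, where $t\geq 1$. Their \emph{wide pushout} is an object $P(f_1,\dots,f_t)$ whose universal property gives, for every $x\in\A$, a bijection
\begin{equation}\label{eq:pushout}
\hom(P(f_1,\dots,f_t),x)\ \cong\ \{(h_j\colon b_j\to x)_{j=1}^{t} \mid h_1\circ f_1=\dots=h_t\circ f_t\}.
\end{equation}
It is built from ordinary pushouts: $P(f_1)$ is $b_1$, and $P(f_1,\dots,f_{j+1})$ is the pushout of $f_{j+1}$ and the canonical morphism $a\to P(f_1,\dots,f_j)$.

\section{A Lov\'asz-Type Theorem without Factorisation Systems}\label{s:main}

We use the terminology of~\cite{DJR2021}. A category $\A$ is \emph{locally finite} if all its hom-sets are finite. Such a category is \emph{combinatorial} if two objects $m,n$ are isomorphic precisely when
\begin{equation}\label{eq:counts}
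|\hom(k,m)|=|\hom(k,n)| \quad\text{for all } k\in\A.
\end{equation}
The following result is \cite[Theorem~5]{DJR2021} with the assumption of a proper factorisation system deleted.

\begin{theorem}\label{th:main}
Every locally finite category with pushouts is combinatorial.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:main}}\label{s:proof}
Let $\A$ be locally finite with pushouts. Isomorphic objects clearly satisfy~\eqref{eq:counts}. For the converse, fix objects $m,n$ that satisfy~\eqref{eq:counts}.

\begin{lemma}\label{l:count}
Let $S$ be a finite set of morphisms with common domain $a$. For $x\in\A$, let $D(x)$ be the set of morphisms $a\to x$ of the form $h\circ f$ with $f\in S$. Then $|D(m)|=|D(n)|$.
\end{lemma}
\begin{proof}
For $g\colon a\to x$, let $N(g)$ be the number of pairs $(f,h)$ with $f\in S$ and $h\circ f=g$. This number is finite, and it is non-zero exactly when $g\in D(x)$. For every $t\geq 1$,
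\begin{equation}\label{eq:double-count}
\sum_{g\colon a\to x} N(g)^t \ =\sum_{(f_1,\dots,f_t)\in S^t} |\hom(P(f_1,\dots,f_t),x)|.
\end{equation}
Indeed, both sides count the sequences $(f_1,h_1),\dots,(f_t,h_t)$ with $f_j\in S$ in which all the composites $h_j\circ f_j$ are one and the same morphism $a\to x$. The left-hand side groups them by that morphism and, in view of~\eqref{eq:pushout}, the right-hand side groups them by $(f_1,\dots,f_t)$.

Let $p$ be a prime larger than $N(g)$ for all $g\colon a\to m$ and all $g\colon a\to n$, and set $t\coloneqq p-1$. By Fermat's little theorem, for $x\in\{m,n\}$ the left-hand side of~\eqref{eq:double-count} is congruent to $|D(x)|$ modulo $p$. By~\eqref{eq:counts}, the right-hand side is the same for $x=m$ as for $x=n$. So $|D(m)|$ and $|D(n)|$ are congruent modulo every sufficiently large prime, and are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
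Apply Lemma~\ref{l:count} with $a\coloneqq m$ and $S\coloneqq\hom(m,n)$. Taking $h=\id_n$ shows that $D(n)=\hom(m,n)$, and so
\[
|D(m)|=|D(n)|=|\hom(m,n)|=|\hom(m,m)|.
\]
Thus $D(m)$ is the whole of $\hom(m,m)$. In particular, $\id_m=h\circ f$ for some $f\colon m\to n$ and $h\colon n\to m$, so $f$ is a monomorphism.

The map $f\circ -\colon\hom(n,m)\to\hom(n,n)$ is then injective, and by~\eqref{eq:counts} these two finite sets have the same size. Hence $f\circ s=\id_n$ for some $s\colon n\to m$. Cancelling $f$ on the left in $f\circ s\circ f=f$ gives $s\circ f=\id_m$. Therefore $m\cong n$.
\end{proof}

\subsection{Comparison with factorisation systems}\label{s:factorisations}
In a proper factorisation system $(\E,\M)$, every morphism is an $\E$-morphism followed by an $\M$-morphism, where $\E$ consists of epimorphisms and $\M$ of monomorphisms. The next example shows that a locally finite category with pushouts need not admit such a system. Theorem~\ref{th:main} is thus strictly more general than \cite[Theorem~5]{DJR2021}.

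\begin{example}\label{ex:no-factorisation}
Take the category of non-empty finite sets and adjoin an object $z$ whose endomorphisms form a group of order two. For each non-empty finite set $X$, let there be exactly one morphism $z\to X$ and none $X\to z$. This category is locally finite, and it has pushouts. A span of non-empty sets has its usual pushout, and a span $X\leftarrow z\to Y$ has as pushout the disjoint union of the sets $X$ and $Y$. Every other span has an invertible leg, and so has a pushout too.

However, the morphism from $z$ to a singleton $1$ is not an epimorphism followed by a monomorphism. The intermediate object cannot be $z$, because $z\to 1$ does not separate the two endomorphisms of $z$. Nor can it be a set $X$, because $z\to X$ does not separate the two constant maps $X\to\{0,1\}$.
\end{example}

\begin{remark}
Dawar, Jakl and Reggio note that, given a proper factorisation system, their proof only needs pushouts of pairs of $\E$-morphisms. Our argument covers this variant as well. Factor each $f\colon m\to n$ as $\mu_f\circ e_f$ with $e_f\in\E$ and $\mu_f\in\M$, and let $S$ be the set of the $e_f$. As $\E$ is closed under composition and under those pushouts that exist, the wide pushouts in~\eqref{eq:double-count} exist and Lemma~\ref{l:count} holds for $S$. Again $D(n)=\hom(m,n)$, so $\id_m=h\circ e_f$ for some $f$ and $h$. Then $f=\mu_f\circ e_f$ is a monomorphism, and the last paragraph of the proof of Theorem~\ref{th:main} applies unchanged.
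\end{remark}

\subsection{Application to finite coalgebras}\label{s:coalgebras}
To apply their theorem to a comonad $\CC$, the authors of~\cite{DJR2021} equip the category $\EM(\CC)$ of coalgebras with a factorisation system, by showing that it is cocomplete and well-copowered, and then restrict this system to finite coalgebras. These steps can now be omitted.

\begin{corollary}\label{cor:coalgebras}
Let $\CC$ be a comonad on a category $\B$ with pushouts, and let $\B_f$ be a locally finite full subcategory of $\B$ closed under pushouts. Then the full subcategory $\EM_f(\CC)$ of $\EM(\CC)$ on the coalgebras with carrier in $\B_f$ is combinatorial.
\end{corollary}
\begin{proof}
The forgetful functor $\EM(\CC)\to\B$ is faithful and creates colimits, by the dual of \cite[Proposition~20.12]{AHS1990}. Hence $\EM_f(\CC)$ is locally finite and has pushouts, and Theorem~\ref{th:main} applies.
\end{proof}

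When $\B$ is the category of relational structures over a fixed signature, or of pointed ones, and $\B_f$ consists of the finite ones, this is the categorical result on which the applications to finite model theory and modal logic in~\cite{DJR2021} rest.

\section{Conclusion}
In a locally finite category, pushouts are enough for morphism counts to determine objects up to isomorphism. The proof also identifies the test objects that are needed. To conclude that $m\cong n$, it suffices to check~\eqref{eq:counts} for $k=m$, for $k=n$, and for the objects $k$ obtained by gluing finitely many copies of $n$ along morphisms $m\to n$.

The derivation of the theorems of Dvo\v{r}\'ak and Grohe in~\cite{DJR2021} has a second ingredient, an equality elimination argument that is carried out separately for each comonad. We have not altered that step, and it would be interesting to know whether gluing can simplify it as well.

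\end{document}
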